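\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bO}{{\mathbf \Omega}}
\newcommand{\loc}{{\rm loc}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Borg--Marchenko Theorems with Missing Energies]{Borg--Marchenko Theorems with Missing Energies for Schr\"odinger-Type Operators with Distributional Matrix-Valued Potentials}
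\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the local Borg--Marchenko theorem of Eckhardt, Gesztesy, Nichols, and Teschl to incomplete spectral data. The operators in question are $H=A^*A$ in $L^2(\bbR)^m$, where $A=I_m(d/dx)+\phi$ and $\phi=\phi^*\in L^1_{\loc}(\bbR)^{m\times m}$.

Call a closed set $\Sigma\subseteq[0,\infty)$ thin if $\{k\in\bbR\,|\,k^2\in\Sigma\}$ supports no nonzero finite measure with a spectral gap. We prove that the local theorem remains valid if the Weyl--Titchmarsh matrices are compared along one ray, and only up to the Borel transform of an unknown measure on a thin set, provided the reference point avoids a discrete set. Moreover, for all but at most $2m$ reference points, the restriction of the spectral matrix to the complement of a thin set determines $\phi$. For instance, the energies in $\bigcup_j(\lambda_j,2\lambda_j)$ suffice, however fast $\lambda_j\to\infty$. Thinness is also necessary, and the number $2m$ is attained.
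\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our point of departure is the work of Eckhardt, Gesztesy, Nichols, and Teschl \cite{EGNT14} on the operators
\begin{equation}\label{1.1}
H=A^*A \text{ in } L^2(\bbR)^m,\quad A=I_m\frac{d}{dx}+\phi,\quad \phi=\phi^*\in L^1_{\loc}(\bbR)^{m\times m}.
\end{equation}
Formally, $H$ is the Schr\"odinger operator with potential $\phi^2-\phi'$. Its supersymmetric partner $AA^*$ arises from the substitution $\phi\to-\phi$ and needs no separate treatment. Each reference point $x_0\in\bbR$ gives rise to a $2m\times2m$ Weyl--Titchmarsh matrix
\begin{equation}\label{1.2}
\bM(z,x_0)=C(x_0)+\int_{[0,\infty)}d\bO(\lambda,x_0)\bigg[\frac1{\lambda-z}-\frac{\lambda}{1+\lambda^2}\bigg],
\end{equation}
and $H$ is unitarily equivalent to multiplication by $\lambda$ in the $L^2$-space of the spectral matrix $\bO(\,\cdot\,,x_0)$. By the local Borg--Marchenko theorem \cite[Theorem 4.7]{EGNT14}, two coefficients $\phi_1,\phi_2$ agree on $(x_0-a,x_0+a)$ if $\bM_1(z,x_0)-\bM_2(z,x_0)=O\big(e^{-2b\Im(z^{1/2})}\big)$ for all $b<a$ along two rays, one in each half-plane. For $m>1$, that theorem also requires $\phi_1,\phi_2$ to be bounded on this interval.

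We ask how much of the spectral matrix is needed for such a conclusion. On a half-line, Gelfand--Levitan theory allows one to add a point mass to the spectral measure at any positive energy, so no such energy can be dispensed with. On the whole line the answer turns out to be quite different.

Given a closed set $\Sigma\subseteq[0,\infty)$ of missing energies, put
\begin{equation}\label{1.3}
\Gamma=\{k\in\bbR\,|\,k^2\in\Sigma\}.
\end{equation}
We call $\Sigma$ \emph{thin} if $\Gamma$ supports no nonzero finite complex measure whose Fourier transform vanishes on a nonempty open interval. A metric description of these sets is contained in Poltoratski's solution of the gap problem \cite{Po12}. Bounded sets are thin. More generally, by Beurling's gap theorem (see \cite{Po12}), $\Sigma$ is thin if it omits disjoint intervals $(\alpha_j,\beta_j)\subset(1,\infty)$ with $\sum_j[\log(\beta_j/\alpha_j)]^2=\infty$. Our results are the following.\\[2mm]
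$\bullet$ If $\Sigma$ is thin, the local Borg--Marchenko theorem holds even when $\bM_1-\bM_2$ is exponentially small only after subtraction of the Borel transform of some measure on $\Sigma$. Here $x_0$ has to avoid a set which is independent of $\phi_2$ and has at most $2m$ points in any interval of length $a/(9m^2)$. One ray suffices, and no boundedness is assumed. If nothing is subtracted, no $x_0$ is excluded (Theorem \ref{t4.5}).\\[2mm]
$\bullet$ If $\Sigma$ is thin, then for every $\phi$ and all but at most $2m$ points $x_0\in\bbR$, the restriction of $\bO(\,\cdot\,,x_0)$ to $\bbR\backslash\Sigma$ determines $\phi$ among all coefficients in \eqref{1.1} (Theorem \ref{t4.6}).\\[2mm]
$\bullet$ The last statement is optimal in both respects. If $\Sigma$ is not thin, then for some $\phi$ uniqueness fails on a whole interval of reference points. The number $2m$ is attained as soon as $\Sigma$ contains one positive energy (Theorem \ref{t5.3}).

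\medskip

We turn to the earlier literature. The local Borg--Marchenko theorem is due to Simon \cite{Si99}; other proofs were given by Gesztesy and Simon \cite{GS00} and Bennewitz \cite{Be01}. Matrix-valued Dirac-type operators were treated by Clark and Gesztesy \cite{CG02}, on whose result \cite[Theorem 4.7]{EGNT14} rests, and by Gesztesy, Kiselev, and Makarov \cite{GKM02}. Sakhnovich \cite{Sa15} obtained the local theorem for locally square integrable coefficients, and his reconstruction procedure was carried over to \eqref{1.1} on a half-line in \cite{EGNST15}. For integrable coefficients on a compact interval see Puyda \cite{Pu12}. The scalar spectral matrix on the line was studied by Rofe-Beketov \cite{RB67}. None of these results allows for missing energies.

In the one-dimensional results with partial data known to us, the missing data are replaced by other information, such as further spectral data or the potential on a subinterval. We mention Hatino\u{g}lu \cite{Ha21}, Feizmohammadi and Kian \cite{FK25}, and in particular Makarov and Poltoratski \cite{MP19}, who link such problems to the gap problem. Data at an interior point were used by Mochizuki and Trooshin \cite{MT02}. The closest analog of Theorem \ref{t4.6} appears to be Isozaki's theorem \cite{Is91} that, in dimension at least two, finitely many boundary spectral data can be omitted.

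The mechanism behind our results is the identity $(2\bM J)^2=I_{2m}$, with $J$ as in \eqref{2.3}. If two spectral matrices agree off $\Sigma$, this identity produces a matrix function, holomorphic off $\Sigma$, which acts like a perturbed reflection about $x_0$. We show that an irreducible component of $H$, in a suitable algebraic sense, cannot admit such reflections about three different points, and that there are at most $m$ components.

The paper is organized as follows. Section \ref{s2} collects the required Weyl--Titchmarsh theory and treats the case of complete data. Section \ref{s3} translates thinness into function theory. The uniqueness theorems are proved in Section \ref{s4}, and their optimality in Section \ref{s5}. Appendix \ref{sA} records the results on entire functions that we use.

As for notation, $\bbC_+$ is the open upper half-plane. We write $z=\zeta^2$ and $y=\Im(\zeta)$, and we identify functions of $z\in\bbC\backslash[0,\infty)$ with functions of $\zeta\in\bbC_+$. The spectral parameter is often suppressed. For a matrix function $X$ we put $X^\#(z)=X(\overline z)^*$. Finally, $\cS_\eta$ is the space of entire functions of exponential type at most $\eta$ whose restriction to $\bbR$ is a Schwartz function, and
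\[
|u|_k=\max_{|\zeta-k|\leq1}|u(\zeta)|,\quad k\in\bbR,\ u\text{ entire}.
\]

\section{Weyl--Titchmarsh Matrices and Their Exponential Growth}\label{s2}

This section is preparatory. All coefficients are subject to the following assumption.

\begin{hypothesis}\label{h2.1}
The coefficient $\phi$ belongs to $L^1_{\loc}(\bbR)^{m\times m}$, $m\in\bbN$, and its values are self-adjoint a.e.
\end{hypothesis}

With $u^{[1]}=u'+\phi u$, the eigenvalue equation for $H$ reads
\begin{equation}\label{2.1}
\begin{pmatrix}u\\u^{[1]}\end{pmatrix}'=\begin{pmatrix}-\phi&I_m\\-zI_m&\phi\end{pmatrix}\begin{pmatrix}u\\u^{[1]}\end{pmatrix}.
\end{equation}
Let $Y(x,x')$ be its transfer matrix from $x'$ to $x$. We recall some facts from \cite[Sects.\ 3, 4]{EGNT14}. For $z\in\bbC\backslash[0,\infty)$, the solutions of \eqref{2.1} which are square integrable near $\pm\infty$ form an $m$-dimensional space. Their values at $x$ satisfy $u^{[1]}(x)=M_\pm(z,x)u(x)$, where $\pm M_\pm(\,\cdot\,,x)$ are Herglotz functions, holomorphic off $[0,\infty)$. With $W=M_--M_+$, the matrix in \eqref{1.2} is
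\begin{equation}\label{2.2}
\bM=\begin{pmatrix}\bM_{0,0}&\bM_{0,1}\\ \bM_{1,0}&\bM_{1,1}\end{pmatrix}
=\begin{pmatrix}W^{-1}&\frac12W^{-1}(M_-+M_+)\\[1mm] \frac12(M_-+M_+)W^{-1}&M_+W^{-1}M_-\end{pmatrix}.
\end{equation}
(It is denoted by $\widehat\bM_1$ in \cite{EGNT14}.) We introduce
\begin{equation}\label{2.3}
J=\begin{pmatrix}0&-I_m\\I_m&0\end{pmatrix},\quad N(x)=2\bM(\,\cdot\,,x)J,\quad P_\pm(x)=\tfrac12[I_{2m}\pm N(x)],
\end{equation}
and the involution $X^\dagger=J^{-1}X^\#J$, which reverses products. By \eqref{2.2},
\begin{equation}\label{2.4}
P_\pm=\pm\begin{pmatrix}I_m\\M_\pm\end{pmatrix}W^{-1}\begin{pmatrix}M_\mp&-I_m\end{pmatrix},
\end{equation}
so $P_\pm$ are the complementary projections onto the two solution spaces above. Together with $\bM^\#=\bM$ and $Y^\#JY=J$, this gives
\begin{equation}\label{2.5}
N^2=I_{2m},\quad N^\dagger=-N,\quad Y^\dagger=Y^{-1},\quad N(x)Y(x,x')=Y(x,x')N(x').
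\end{equation}

Let $\cT$ be the ring of holomorphic functions on $\bbC\backslash[0,\infty)$ satisfying
\begin{equation}\label{2.6}
|f(\zeta^2)|\leq C(1+|\zeta|)^{2n}y^{-n}e^{ty},\quad\zeta\in\bbC_+,
\end{equation}
for some $C>0$, $n\in\bbN$, and $t\in\bbR$. Such a function is of bounded type in $y>1$. We call its mean type there its \emph{degree},
\[
\deg f=\limsup_{y\to\infty}y^{-1}\log|f(-y^2)|.
\]
By the Nevanlinna factorization and the Phragm\'en--Lindel\"of principle (see \cite[Ch.\ 1]{dB68}, \cite{Le96}), $\deg f$ is finite for $f\neq0$, and \eqref{2.6} holds with $t=\deg f$. The upper limit of $y^{-1}\log|f(\zeta^2)|$ along any ray in $\bbC_+$ equals $\deg f$, and
\begin{equation}\label{2.7}
\deg(fg)=\deg f+\deg g,\quad\deg(f+g)\leq\max(\deg f,\deg g),\quad\deg f^\#=\deg f.
\end{equation}
The degree thus extends to the field of fractions $\bbF$ of $\cT$. The degree of a matrix is the maximal degree of its entries. A Herglotz function whose measure is supported in $[0,\infty)$ is bounded by $C(1+|z|)^2/\dist(z,[0,\infty))$, and
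\begin{equation}\label{2.8}
\dist(\zeta^2,[0,\infty))\geq\max\big(y^2,2y|\Re(\zeta)|\big).
\end{equation}
Hence $M_\pm$, $\bM$, $N$, and $P_\pm$ have entries in $\cT$ and degree at most $0$.

\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1}. For $x,x'\in\bbR$, the entries of $Y(x,x')$ belong to $\cT$, and
\begin{equation}\label{2.9}
\deg Y(x,x')\leq|x-x'|,\quad\deg[Y(x,x')P_\pm(x')]\leq\mp(x-x').
\end{equation}
\end{lemma}
\begin{proof}
In the variables $w_1=i\zeta u+u^{[1]}$, $w_2=i\zeta u-u^{[1]}$, the system \eqref{2.1} becomes
\begin{equation}\label{2.10}
w_1'=i\zeta w_1-\phi w_2,\quad w_2'=-i\zeta w_2-\phi w_1.
\end{equation}
Gronwall's inequality gives the assertions about $Y$. Next,
\[
(\|w_1\|^2-\|w_2\|^2)'=-2y(\|w_1\|^2+\|w_2\|^2).
\]
A nonzero solution which is square integrable near $+\infty$ therefore satisfies $\|w_2\|<\|w_1\|$ everywhere. By \eqref{2.10}, it then obeys
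\[
\|w_1(x)\|\leq\|w_1(x')\|\exp\bigg(-y(x-x')+\int_{x'}^x\|\phi\|\bigg),\quad x\geq x'.
\]
This proves the bound for $P_+$ if $x\geq x'$. For $x<x'$ it follows from the bound for $Y$. The case of $P_-$ is symmetric.
\end{proof}

The proof also shows that the matrices
\begin{equation}\label{2.11}
r_\pm(x)=[i\zeta\mp M_\pm(x)][i\zeta\pm M_\pm(x)]^{-1}=2i\zeta[i\zeta\pm M_\pm(x)]^{-1}-I_m
\end{equation}
are contractions for $\zeta\in\bbC_+$. One has $w_2=r_+w_1$ for the solutions just considered, so
\begin{equation}\label{2.12}
r_+'=-2i\zeta r_+-\phi+r_+\phi r_+.
\end{equation}
The reflection
\begin{equation}\label{2.13}
\widetilde\phi(x)=-\phi(2x_0-x)
\end{equation}
replaces $M_\pm(x_0)$ by $-M_\mp(x_0)$. It thus interchanges $r_+(x_0)$ and $r_-(x_0)$.

We can now settle the case of complete data. The following statement is close to results in \cite{CG02}, \cite{Pu12}, \cite{Sa15}, and serves here as a tool. Its proof is modeled on Simon's $A$-amplitude \cite{Si99}.

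\begin{theorem}\label{t2.3}
Let $\phi_1,\phi_2$ satisfy Hypothesis \ref{h2.1}. Let $a_\pm\in[0,\infty]$ be maximal such that $\phi_1=\phi_2$ a.e.\ on $(x_0-a_-,x_0+a_+)$. Then, at the point $x_0$,
\begin{equation}\label{2.14}
\deg(M_{1,\pm}-M_{2,\pm})=\deg(r_{1,\pm}-r_{2,\pm})=-2a_\pm,
\end{equation}
and $\deg(\bM_1-\bM_2)=-2\min(a_-,a_+)$.
\end{theorem}
\begin{proof}
Formulas \eqref{2.2}, \eqref{2.11}, and $M_\pm=\bM_{0,0}^{-1}(\bM_{0,1}\mp\frac12I_m)$ express $\bM$, $M_\pm$, and $r_\pm$ through one another by sums, products, and inverses, all of degree at most $0$. These operations do not increase the degree of a difference. In view of \eqref{2.13}, it suffices to prove $\deg d(x_0)=-2a_+$, where $d=r_1-r_2$ and $r_j=r_{j,+}$.

On an interval where $\phi_1=\phi_2=\phi$, one has $d'=-2i\zeta d+d\phi r_1+r_2\phi d$. By Gronwall's inequality,
\begin{equation}\label{2.15}
\deg d(x)-2x\ \text{ is constant on the closure of such an interval.}
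\end{equation}
Since always $\deg d(x)\leq0$, it remains to show that $\deg d(x)<0$ forces $\phi_1=\phi_2$ on a right neighborhood of $x$. Take $x=0$, and choose $\delta>0$ with $\deg d(0)\leq-2\delta$ and $\int_0^\delta\|\phi_j\|\leq1/8$. By \eqref{2.15} we may set $\phi_j=0$ on $(\delta,\infty)$. Then $r_j(\delta)=0$, and
\begin{equation}\label{2.16}
r_j(x)=\int_x^\delta e^{2i\zeta(t-x)}[\phi_j(t)-r_j(t)\phi_j(t)r_j(t)]\,dt,\quad0\leq x\leq\delta.
\end{equation}

Let $\cW$ be the Banach algebra of matrix functions $\int_0^\infty B(t)e^{2i\zeta t}dt$ with norm $\|B\|_{L^1}$. The right-hand side of \eqref{2.16} defines a strict contraction of the ball of radius $1/4$ in $C([0,\delta];\cW)$. Its fixed point equals $r_j$ by uniqueness for \eqref{2.12}. The seminorms $\|\cdot\|_s=\int_0^s\|B\|$ on $\cW$ are submultiplicative, and $\|e^{2i\zeta t}X\|_s=\|X\|_{s-t}$ for $0\leq t\leq s$. Put $D(x)=\|d(x)\|_{\delta-x}$ and $\Delta=\int_0^\delta\|\phi_1-\phi_2\|$. Since
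\[
r_1\phi_1r_1-r_2\phi_2r_2=d\phi_1r_1+r_2(\phi_1-\phi_2)r_1+r_2\phi_2d,
\]
equation \eqref{2.16} yields
\[
\bigg|D(x)-\int_x^\delta\|\phi_1-\phi_2\|\bigg|\leq\frac{\Delta+\sup D}{16}.
\]
Hence $\sup D\leq2\Delta$ and $D(0)\geq13\Delta/16$. But $\deg d(0)\leq-2\delta$ implies $D(0)=0$ by the Paley--Wiener theorem. Thus $\Delta=0$.
\end{proof}

\section{Thin Sets of Energies}\label{s3}

Thinness is defined in terms of measures, whereas we shall have to multiply Borel transforms. The first lemma of this section bridges the difference and, in addition, permits a nonnegative jump off $\Sigma$. The second is a strong converse. Both rely on the theorems of de Branges and Beurling--Malliavin stated in Appendix \ref{sA}. For related results on the sign changes of measures with a spectral gap, see Mitkovski and Poltoratski \cite{MP15}.

By \eqref{2.6}, every $f\in\cT$ has distributional boundary values on $(0,\infty)$. We call $(2\pi i)^{-1}[f(\lambda+i0)-f(\lambda-i0)]$ its \emph{jump}. The function $f$ extends holomorphically across an open set precisely if its jump vanishes there (see \cite[Sect.\ 3.1]{Ho90}).

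\begin{lemma}\label{l3.1}
Let $\Sigma$ be thin. Suppose that $f\in\cT$, $\deg f<0$, and that the jump of $f$ is a nonnegative measure on $(0,\infty)\backslash\Sigma$. Then $f=0$.
\end{lemma}
\begin{proof}
Suppose $f\neq0$. Put $\varepsilon=-\deg f$, $\Gamma_0=\Gamma\cup\{0\}$, and $h(\zeta)=\zeta f(\zeta^2)$ for $\zeta\in\bbC\backslash\bbR$. The jump $T$ of $h$ across $\bbR$ is a tempered distribution, and it is a nonnegative measure off $\Gamma_0$. Fix $n\in\bbN$ so large that $|h(\zeta)|\leq C|\zeta|^ne^{-\varepsilon|y|}$ for $|y|\geq1$ and
\begin{equation}\label{3.1}
|\langle T,u\rangle|\leq C\sup_{k\in\bbR,\,0\leq j\leq n}(1+|k|)^n|u^{(j)}(k)|.
\end{equation}
Shifting contours, one finds
\begin{equation}\label{3.2}
\langle T,q\rangle=0,\quad\langle T,q/(\,\cdot-\zeta)\rangle=q(\zeta)h(\zeta),\quad q\in\cS_{3\varepsilon/4},\ \zeta\in\bbC_+.
\end{equation}

\emph{Step 1: A multiplier.} The Fourier transform of $h(k+i)(k+i)^{-n-2}dk$ vanishes on $(-\varepsilon,\varepsilon)$. Apply Theorem \ref{tA.1} to this measure with $w(k)=\max(1,|h(k+i)|^{-1})$, and let $S$ be the resulting function. Formula \eqref{A.1} for $q(\,\cdot+i)$ gives
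\[
|q(k)|\leq C|S(k-i)|\sup_{y=1}|qh|,\quad k\in\bbR,\ q\in\cS_{3\varepsilon/4}.
\]
Let $\psi\in\cS_{\varepsilon/2}$ be a multiplier for $S(\,\cdot-i)$ as in Theorem \ref{tA.2}. By the Phragm\'en--Lindel\"of principle,
\begin{equation}\label{3.3}
\sup_{|y|\leq2}|\psi q|\leq C\sup_{y=1}|qh|,\quad q\in\cS_{3\varepsilon/4}.
\end{equation}

\emph{Step 2: An a priori bound.} Let $L=36n$ and $\eta=\varepsilon/(8L)$. Consider $p\in\cS_{2\eta}$ with $p\geq0$ on $\bbR$ and $p\leq1$ on $\Gamma_0$. We claim that the finite number
\[
\Lambda=\sup_{k\in\bbR}(1+|k|)^n|\psi|_k(1+|p|_k)^n
\]
is bounded independently of $p$. All constants below are independent of $p$.

Take a smooth function $\chi$ with $0\leq\chi\leq1$, $\chi=1$ on $(-\infty,2]$, and $\chi=0$ on $[3,\infty)$. On $\bbR$, split $q=\psi p^L\in\cS_{3\varepsilon/4}$ as $q_1+q_2$, where $q_1=\psi p^L\chi(p)$. The function $s^L\chi(s)$ and each of its derivatives are bounded on $[0,\infty)$. Hence \eqref{3.1} and Cauchy's estimates give
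\[
|\langle T,q_1\rangle|+|\langle T,q_1/(\,\cdot-\zeta)\rangle|\leq C\Lambda,\quad y=1.
\]
The Schwartz function $q_2$ is nonnegative, and its support lies in $\{p\geq2\}$, which is disjoint from $\Gamma_0$. Positivity of $T$, applied first with compactly supported cutoffs, and \eqref{3.2} yield
\[
|\langle T,q_2/(\,\cdot-\zeta)\rangle|\leq\langle T,q_2\rangle=-\langle T,q_1\rangle\leq C\Lambda,\quad y=1.
\]
By \eqref{3.2} and \eqref{3.3}, $|\psi^2p^L|\leq C\Lambda$ for $|y|\leq2$. Now \eqref{A.2} gives $|p|_k^L|\psi|_k^{18}\leq C\Lambda$, that is, $|p|_k^n\leq C\Lambda^{1/36}|\psi|_k^{-1/2}$. Since $|\psi|_k$ decays faster than any power of $|k|$, it follows that $\Lambda\leq C+C\Lambda^{1/36}$. This proves the claim.

\emph{Step 3: Duality.} As $\Sigma$ is thin, there is a point $k_0\in\bbR\backslash\Gamma_0$. Applying Step 2 to $p(\zeta)=u(\zeta)\overline{u(\overline\zeta)}$ and scaling, we obtain $|u(k_0)|\leq C\sup_{\Gamma_0}|u|$ for all $u\in\cS_\eta$. By the Hahn--Banach theorem there is a finite measure $\nu$ on $\Gamma_0$ such that $\nu-\delta_{k_0}$ annihilates $\cS_\eta$. The Fourier transform of the nonzero measure $\nu-\delta_{k_0}$ vanishes on $(-\eta,\eta)$, so its support is infinite. Choose $u_0\in\cS_{\eta/2}$ vanishing at $0$ and $k_0$, but not on all of this support. Then $u_0\nu$ is a nonzero finite measure on $\Gamma$ whose Fourier transform vanishes on $(-\eta/2,\eta/2)$. This contradicts thinness.
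\end{proof}

For a point $k$ of a discrete set $Z\subset\bbR$, we denote by $d_k$ its distance to $Z\backslash\{k\}$.

\begin{lemma}\label{l3.2}
If the closed set $\Sigma$ is not thin, then there are a discrete set $Z\subset\Gamma$ and real numbers $c_k$, $k\in Z$, such that
\begin{equation}\label{3.4}
\sum_{k\in Z}|c_k|\big(1+|k|+d_k^{-1}\big)<\infty,
\end{equation}
and such that $s(\zeta)=\sum_{k\in Z}c_k(\zeta-k)^{-1}$ is even, nonzero, and of negative degree.
\end{lemma}
\begin{proof}
After multiplication by an exponential, a spectral gap may be assumed to be of the form $(-c,c)$. Theorem \ref{tA.1}, with $w=1$ on $\Gamma$ and $w=\infty$ elsewhere, yields a function $S$ of type $c$ with zeros in $\Gamma$. By \eqref{A.1} with $q=1$, one has $|S(\zeta)|\geq|y|/C$. Hadamard's theorem in the variable $z$ gives
\[
S(\zeta)S(-\zeta)=c_0\zeta^{2\iota}\prod_{j\geq1}\big(1-\zeta^2/k_j^2\big),\quad\iota\in\{0,1\},\quad0<k_1\leq k_2\leq\cdots,\quad k_j\in\Gamma.
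\]
For $l=1,\dots,4$, let $E_l$ be the product of the factors with $j\equiv l\pmod4$, and put $E=E_1$. By interlacing, each quotient $E_l/E_{l'}$ is, up to sign, a Herglotz function of $z$, and it omits the negative half-axis for $z\notin[0,\infty)$. It is therefore of bounded type in $\zeta\in\bbC_+$ and of degree $0$. Write
\[
E^4=E_1E_2E_3E_4\prod_{l=2}^4(E_1/E_l).
\]
By Krein's theorem, $E$ belongs to the Cartwright class and has type $c/2$. Let $Z$ be its zero set. Bounding $E_l/E_1$ by means of \eqref{2.8}, we also get
\[
|E(k+iy)|\geq y^{5/4}/A_k,\quad k\in Z,\ 0<y\leq1,
\]
where $A_k=C(1+|k|)^n\geq1$ for suitable $C$ and $n$. On the other hand,
\begin{equation}\label{3.5}
|E(k+\xi)-E'(k)\xi|\leq2|E|_k|\xi|^2,\quad|\xi|\leq1/2.
\end{equation}
Put $\rho_k=4A_k(1+|E|_k)$. The choice $\xi=i\rho_k^{-4/3}$ gives $|E'(k)|\geq\rho_k^{-1/3}/(2A_k)\geq\rho_k^{-2}$. Then \eqref{3.5} shows that $d_k\geq\rho_k^{-3}$.

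Let $\psi\in\cS_{c/100}$ be a multiplier for $E$ as in Theorem \ref{tA.2}, and put $s=\psi^{46}/E$. This function is even, nonzero, and of negative degree. By \eqref{A.2}, $|\psi(k)|^{46}\rho_k^5\leq(8A_k)^5|\psi(k)|$, which decays faster than any power of $|k|$. Hence the residues $c_k=\psi(k)^{46}/E'(k)$ satisfy \eqref{3.4}. The expansion of $s$ follows from \eqref{A.1}.
\end{proof}

\section{Local and Global Uniqueness with Missing Energies}\label{s4}

This is the main section. We fix a thin set $\Sigma$ and a coefficient $\phi=\phi_1$ satisfying Hypothesis \ref{h2.1}. The symbols $Y$, $N$, and $P_\pm$ refer to this coefficient.

Let $\cH$ be the ring of those $f\in\cT$ which extend holomorphically across $(0,\infty)\backslash\Sigma$. It contains the entries of $Y$. By Lemma \ref{l3.1}, its nonzero elements have nonnegative degree. Put
\[
R=\{f/g\,|\,f,g\in\cH,\ \deg g=0\},\quad K=\{f\in R\,|\,\deg f\leq0\},\quad\cR=R^{2m\times2m}.
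\]
By \eqref{2.7}, $R$ is a subring and $K$ is a subfield of $\bbF$. Both are invariant under $\#$.

For $X\in\bbF^{2m\times2m}$ and $x\in\bbR$ we write
\[
X(x)=Y(x,0)XY(0,x),\quad\deg_xX=\deg X(x).
\]
With $N=N(0)$ and $P_\pm=P_\pm(0)$, this is consistent with \eqref{2.5}. The map $X\mapsto X(x)$ preserves products, the involution $\dagger$, and $\cR$. In particular,
\begin{equation}\label{4.1}
\text{if $X\in\cR$ and $\deg_xX<0$ for some $x$, then $X=0$.}
\end{equation}
The symbol $[t]_x$ stands for any matrix $X$ with $\deg_xX\leq t$. We decompose $X$ into the four blocks $X_{+-}=P_+XP_-$, etc. Then $\deg_xX$ is the largest of the degrees of the blocks. Lemma \ref{l2.2}, applied in both directions, shows that
\begin{equation}\label{4.2}
\deg_xX_{++},\quad\deg_xX_{--},\quad\deg_xX_{+-}+2x,\quad\deg_xX_{-+}-2x
\end{equation}
are independent of $x$.

The first two lemmas contain all the analytic information still needed.

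\begin{lemma}\label{l4.1}
Let $Q,Q'\in\cR$ and $t\geq0$. If $\deg_xQ\leq t$ and $\deg_x(NQ-Q')<-t$, then $Q=0$.
\end{lemma}
\begin{proof}
Choose $t'$ with $t<t'<-\deg_x(NQ-Q')$. One has $Q\pm Q'=2P_\pm Q\mp(NQ-Q')$. By \eqref{2.9}, the matrices $Y(x\pm t',x)(Q\pm Q')(x)\in\cR$ have negative degree. Hence $Q+Q'=Q-Q'=0$.
\end{proof}

\begin{lemma}\label{l4.2}
Let $X\in\cR$ satisfy $\deg_xX\leq0$ and $X^\dagger X=0$. If $\deg_x(NX-XN)<0$ or $\deg_xX_{++}<0$, then $X=0$.
\end{lemma}
\begin{proof}
We first show that, for every $x'\in\bbR$,
\begin{equation}\label{4.3}
\text{if $Z\in K^{2m\times2m}$ and $\deg[Z^\dagger N(x')Z]<0$, then $Z=0$.}
\end{equation}
Clearing denominators, we may assume that $Z$ has entries in $\cH$. Since
\[
Z^\dagger N(x')Z=-2J^{-1}(JZ)^\#\bM(\,\cdot\,,x')JZ,
\]
the function $v^\#\bM v$ has negative degree for each column $v$ of $JZ$. Its jump on $(0,\infty)\backslash\Sigma$ is the nonnegative measure $v^*\,d\bO\,v$. By Lemma \ref{l3.1} the function vanishes, and hence so does this measure. As $d\bO\geq0$, it follows that $d\bO\,v=0$ on $(0,\infty)\backslash\Sigma$. Thus $\bM v$ has entries in $\cH$, that is, $N(x')Z\in\cR$. Lemma \ref{l4.1} now gives $Z=0$.

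In the first case of the lemma, $X^\dagger NX=X^\dagger(NX-XN)$, so \eqref{4.3} applies to $Z=X(x)$. In the second case, choose $t>0$ with $\deg_xX_{++}<-2t$, and put
\[
Z=Y(x-t,x)X(x)Y(x,x+t).
\]
By \eqref{2.5} and \eqref{2.9}, the matrices $P_\pm(x-t)ZP_\mp(x+t)$ have degree at most $0$, and the matrices $P_\pm(x-t)ZP_\pm(x+t)$ have negative degree. Hence $Z\in K^{2m\times2m}$, and $N(x-t)Z+ZN(x+t)$ has negative degree. Multiplying by $Z^\dagger$ and using $Z^\dagger Z=0$, we see that \eqref{4.3} applies with $x'=x-t$.
\end{proof}

For $x\in\bbR$ and $b>0$ we define
\begin{align}\label{4.4}
\begin{split}
\cA(x,b)&=\{X\in\cR\,|\,\deg_{x'}X\leq0\text{ whenever }|x'-x|\leq b\}\\
&=\{X\in\cR\,|\,\deg_xX\leq0,\ NX-XN=[-2b]_x\}.
\end{split}
\end{align}
The two descriptions agree by \eqref{4.2}, since $NX-XN=2(X_{+-}-X_{-+})$. This is a unital, $\dagger$-invariant algebra over $K$, of dimension at most $4m^2$. Its minimal central idempotents represent the components of $H$ mentioned in the introduction.

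\begin{lemma}\label{l4.3}
The algebra $\cA(x,b)$ is semisimple. It has at most $m$ minimal central idempotents $e$, and each satisfies $e^\dagger=e$.
\end{lemma}
\begin{proof}
By Lemma \ref{l4.2}, $X^\dagger X=0$ implies $X=0$ in this algebra. Semisimplicity follows by the classical argument for algebras with a positive involution: If $X$ is in the radical, then $B=X^\dagger X$ is nilpotent and $B^\dagger=B$. As $B^{2j}=0$ implies $B^j=0$, one gets $B=0$ and then $X=0$.

If $e$ is a minimal central idempotent, so is $e^\dagger$, and $e^\dagger e\neq0$ forces $e^\dagger=e$. Suppose $e$ has rank one. Then $eNe=\mu e$, where $\mu=\operatorname{tr}(eN)$ has degree at most $0$. Hence $Ne=\mu e+[-2b]_x$, and $N^2=I_{2m}$ gives $\deg(\mu^2-1)<0$. Thus one of $Ne\pm e$ has negative degree at $x$, contrary to Lemma \ref{l4.1}. So each $e$ has rank at least two. These ranks add up to $2m$.
\end{proof}

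Given $a>0$, let $\cE_a=\cE_a(\phi_1,\Sigma)$ be the set of all $x\in\bbR$ for which there is a nonzero $G\in\cR$ with
\begin{equation}\label{4.5}
\deg_xG\leq0,\quad G^\dagger=-G,\quad NG+GN=G^2+[-2a]_x.
\end{equation}
Up to the error term, the last relation is the one obeyed by the difference of two involutions. Its consequence that $G^2$ commutes with $N$ is familiar from the theory of pairs of projections (see, e.g., \cite{ASS94}).

\begin{lemma}\label{l4.4}
Every interval of length $a/(9m^2)$ contains at most $2m$ points of $\cE_a$.
\end{lemma}
\begin{proof}
Let $I$ be an interval with center $c$ and length $\delta=a/(9m^2)$.

\emph{Step 1: One algebra for all points of $I$.} The algebras $\cA_j=\cA(c,a-(j+\frac12)\delta)$, $0\leq j\leq4m^2$, increase with $j$, and their dimensions lie between $1$ and $4m^2$. Hence $\cA_j=\cA_{j+1}=:\cA$ for some $j<4m^2$. Put $b=a-(j+1)\delta$. For $x\in I$, the first line of \eqref{4.4} gives $\cA_j\subseteq\cA(x,b)\subseteq\cA_{j+1}$. Thus
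\begin{equation}\label{4.6}
\cA(x,b)=\cA\ \text{ for all }x\in I,\qquad b\geq5m^2\delta>4m\delta.
\end{equation}

\emph{Step 2: Normalization.} Let $x\in I\cap\cE_a$. We claim that there are a minimal central idempotent $e$ of $\cA$ and a matrix $G=eG\in\cR$, commuting with $\cA$, such that
\begin{equation}\label{4.7}
\deg_xG\leq0,\quad NG+GN=e+[-2b]_x,
\end{equation}
and such that $U=G^2-e/4$ is an invertible element of the center of $\cA e$.

Consider all $G\in\cR$ with $\deg_xG\leq0$ for which $NG+GN=\partial G+[-2b]_x$ holds with some $\partial G\in\cA$. By \eqref{4.1}, $\partial G$ is unique. These $G$ form a $\dagger$-invariant $\cA$-bimodule, $\partial$ is a bimodule map, and $\partial(G^\dagger)=-(\partial G)^\dagger$.

Let $G_0\neq0$ satisfy \eqref{4.5}. The commutator identity
\begin{equation}\label{4.8}
NG^2-G^2N=(NG+GN)G-G(NG+GN)
\end{equation}
shows that $G_0^2\in\cA(x,a)\subseteq\cA$, so $\partial G_0=G_0^2$. If $G_0^2$ were zero, then $G_0^\dagger G_0=0$ and $(G_0)_{++}=[-2a]_x$, contrary to Lemma \ref{l4.2}. The range of $\partial$ is therefore a nonzero two-sided ideal of $\cA$. By semisimplicity it contains a minimal central idempotent, say $e=\partial G$.

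A finite-dimensional semisimple algebra over a field of characteristic zero is separable \cite[Ch.\ 10]{Pi82}. This means that there is an element $\sum_iA_i\otimes B_i\in\cA\otimes_K\cA$ with
\[
\sum_iA_iB_i=I_{2m},\qquad\sum_iXA_i\otimes B_i=\sum_iA_i\otimes B_iX,\quad X\in\cA.
\]
Replace $G$ first by $e\sum_iA_iGB_i$ and then by $(G-G^\dagger)/2$. The new matrix commutes with $\cA$ and satisfies $G=eG$, $G^\dagger=-G$, and \eqref{4.7}. By \eqref{4.8} and \eqref{4.6}, $G^2\in\cA$. Hence $U$ lies in the center of the simple algebra $\cA e$, which is a field. Finally, $X=G-e/2$ is nonzero, since $X+X^\dagger=-e$, and $X_{++}=[-2b]_x$. Lemma \ref{l4.2} gives $U=-X^\dagger X\neq0$, which proves the claim.

By Lemma \ref{l4.3}, it remains to show that the same $e$ cannot occur at three points $x_1<x_2<x_3$ of $I$. Suppose that it does, with matrices $G_j,U_j$, $j=1,2,3$. From now on all degrees are taken at $x_2$, and the subscript is dropped. Put
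\[
\ell_j=2|x_j-x_2|,\quad\ell=\ell_1+\ell_3\leq2\delta,\quad\ell'=\max(\ell_1,\ell_3)<\ell.
\]
By \eqref{4.2} and \eqref{4.7},
\begin{equation}\label{4.9}
\deg G_j\leq\ell_j,\quad NG_j=-G_jN+e+[\ell_j-2b].
\end{equation}
Define
\[
V=G_1G_3+2G_1G_2G_3,\quad Z=G_1G_3-2G_1G_2G_3,
\]
and let $\chi(\mu)=\det(\mu I_{2m}-Z)=\sum_{n=0}^{2m}c_n\mu^{2m-n}$, where $c_n\in R$ and $c_0=1$. We show that $\chi(V)$ is both zero and nonzero.

\emph{Step 3: $\chi(V)=0$.} Move $N$ through the factors of $V$ by means of \eqref{4.9}. The product of three factors changes sign, while the product of two does not. Hence $NV=ZN+Q+[\ell-2b]$ with $Q\in\cR$. Since $V$ and $Z$ have degree at most $\ell$, induction gives
\[
NV^n=Z^nN+Q_n+[n\ell-2b],\quad Q_n\in\cR.
\]
One has $\deg c_n\leq n\ell$, and $\chi(Z)=0$ by the Cayley--Hamilton theorem. Consequently,
\[
N\chi(V)=Q'+[2m\ell-2b],\quad Q'\in\cR,\qquad\deg\chi(V)\leq2m\ell.
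\]
By \eqref{4.6}, $b>2m\ell$. Lemma \ref{l4.1} with $t=2m\ell$ yields $\chi(V)=0$.

\emph{Step 4: $\chi(V)\neq0$.} By \eqref{4.2},
\begin{equation}\label{4.10}
G_1=(G_1)_{-+}+[0],\quad G_3=(G_3)_{+-}+[0].
\end{equation}
Since $Z=G_1(e-2G_2)G_3$ and $(e-2G_2)_{++}=[-2b]$, this implies $\deg Z\leq\ell'$. Hence $\deg c_n\leq n\ell'$ and $\deg(\chi(V)-V^{2m})<2m\ell$. It suffices to prove that $\deg V^{2m}=2m\ell$.

As $\deg e^{i\zeta t}=-t$, \eqref{4.2} shows that the matrices
\begin{align*}
\gamma_1&=e^{i\zeta\ell_1}(G_1)_{-+},&\beta_1&=e^{-i\zeta\ell_1}(G_1)_{+-},\\
\beta_3&=e^{i\zeta\ell_3}(G_3)_{+-},&\gamma_3&=e^{-i\zeta\ell_3}(G_3)_{-+}
\end{align*}
have degree at most $0$. In the ring of all matrices of degree at most $0$, let $\equiv$ denote equality modulo the ideal of matrices of negative degree. By \eqref{4.4} and \eqref{4.10}, the elements of $\cA$ commute with $P_\pm$, $\gamma_1$, and $\beta_3$ modulo this ideal. By \eqref{4.7} and \eqref{4.2}, $(G_j)_{++}\equiv eP_+/2$ and $(G_j)_{--}\equiv-eP_-/2$. Computing the diagonal blocks of $G_1^2$ and $G_3^2$, we find
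\[
\beta_1\gamma_1\equiv U_1P_+,\quad\gamma_3\beta_3\equiv U_3P_-.
\]
Thus $B=\gamma_1\beta_3=P_-B$ and $B'=\gamma_3\beta_1$ satisfy $B'B\equiv U_1U_3P_-$, and so
\[
(B')^{2m}B^{2m}\equiv(U_1U_3)^{2m}P_-.
\]
If $B^{2m}\equiv0$, invertibility of $U_1U_3$ in $\cA e$ would give $P_-e\equiv0$, that is, $Ne\equiv e$. This contradicts Lemma \ref{l4.1}. Finally, $V=2G_1G_3-Z$ gives $e^{i\zeta\ell}V\equiv2B$. Hence $\deg V^{2m}=2m\ell$, which completes the proof.
\end{proof}

We can now state the principal result. By a \emph{Borel transform over $\Sigma$} we mean a function
\begin{equation}\label{4.11}
F(z)=C+\int_\Sigma d\nu(\lambda)\bigg[\frac1{\lambda-z}-\frac\lambda{1+\lambda^2}\bigg],
\end{equation}
where $C\in\bbC^{2m\times2m}$ and $(1+\lambda^2)^{-1}d\nu(\lambda)$ is any finite $\bbC^{2m\times2m}$-valued measure on $\Sigma$.

\begin{theorem}\label{t4.5}
Let $\phi_1$ satisfy Hypothesis \ref{h2.1}, let $\Sigma$ be thin, and let $a>0$. There is a set $\cE_a\subset\bbR$, depending only on $\phi_1$, $\Sigma$, and $a$, with at most $2m$ points in any interval of length $a/(9m^2)$, which has the following property. For every $x_0\notin\cE_a$, every $\phi_2$ satisfying Hypothesis \ref{h2.1}, and every $\theta\in(0,2\pi)$, the following are equivalent:\\
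$(i)$ $\phi_1=\phi_2$ a.e.\ on $(x_0-a,x_0+a)$.\\
$(ii)$ There is a Borel transform $F$ over $\Sigma$ such that, for all $b<a$,
\begin{equation}\label{4.12}
\|\bM_1(z,x_0)-\bM_2(z,x_0)-F(z)\|=O\big(e^{-2b\Im(z^{1/2})}\big),\quad|z|\to\infty,\ \arg(z)=\theta.
\end{equation}
In this case $F=0$. If $F=0$ is prescribed in $(ii)$, or if $\phi_1=\phi_2$ a.e.\ on some one-sided neighborhood of $x_0$, these conclusions hold for every $x_0\in\bbR$.
\end{theorem}
\begin{proof}
Take the set $\cE_a$ of Lemma \ref{l4.4}. Condition \eqref{4.12} means that $\deg(\bM_1-\bM_2-F)\leq-2a$. By Theorem \ref{t2.3}, $(i)$ is equivalent to \eqref{4.12} with $F=0$, for every $x_0$. We therefore assume $(ii)$ and must show that $F=0$.

The entries of $F$ belong to $K$. Define $G\in\cR$ by $G(x_0)=2FJ$, and put $N_2=2\bM_2(\,\cdot\,,x_0)J$. Then $(N-G)(x_0)-N_2$ has degree at most $-2a$. By \eqref{2.5} for both coefficients,
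\[
G+G^\dagger=[-2a]_{x_0},\quad(N-G)^2=I_{2m}+[-2a]_{x_0}.
\]
Together with \eqref{4.1}, this gives \eqref{4.5} at $x_0$. Hence $G=0$ if $x_0\notin\cE_a$.

Now let $x_0$ be arbitrary, and suppose $\phi_1=\phi_2$ on a right neighborhood of $x_0$. By \eqref{2.14} and \eqref{2.4}, $N_2P_+(x_0)-P_+(x_0)$ has negative degree. Thus $\deg_{x_0}(GP_+)<0$. Applying $\dagger$, we find that $NG-G=-2P_-G$ has negative degree at $x_0$. Lemma \ref{l4.1} gives $G=0$. The case of a left neighborhood is symmetric.
\end{proof}

For the global statement, call $x_0$ \emph{ambiguous} for $\phi_1$ and a closed set $\Sigma$ if there is a coefficient $\phi_2$ satisfying Hypothesis \ref{h2.1}, not a.e.\ equal to $\phi_1$, such that the measures $d\bO_1(\,\cdot\,,x_0)$ and $d\bO_2(\,\cdot\,,x_0)$ agree on $\bbR\backslash\Sigma$.

\begin{theorem}\label{t4.6}
Let $\phi_1$ satisfy Hypothesis \ref{h2.1} and let $\Sigma$ be thin. Then at most $2m$ points of $\bbR$ are ambiguous for $\phi_1$ and $\Sigma$.
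\end{theorem}
\begin{proof}
At an ambiguous point, $\bM_1-\bM_2$ is a Borel transform over $\Sigma$ by \eqref{1.2}, and it is nonzero by Theorem \ref{t2.3}. By Theorem \ref{t4.5}, the point belongs to $\cE_a$ for every $a>0$. Any $2m+1$ points lie in an interval of length $a/(9m^2)$ once $a$ is large, so they cannot all be ambiguous.
\end{proof}

\section{Optimality of the Uniqueness Theorems}\label{s5}

The examples in this section are built from scalar ones, so let $m=1$ for the moment. By \eqref{2.2} and \eqref{2.11},
\begin{equation}\label{5.1}
2\bM_{0,1}=\frac{r_+-r_-}{1-r_+r_-}.
\end{equation}
The reflection \eqref{2.13} preserves the diagonal of $\bM(\,\cdot\,,x_0)$ and reverses the sign of the other two entries. (This ambiguity of the diagonal entries appears in Gesztesy and Simon \cite{GS96}.) By Stieltjes inversion,
\begin{equation}\label{5.2}
\text{$x_0$ is ambiguous if $\bM_{0,1}(\,\cdot\,,x_0)$ is nonzero and holomorphic off $\Sigma$.}
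\end{equation}
To prescribe \eqref{5.1} we use the map $\Phi(\beta)=2\beta/(1+\beta^2)$. It sends the unit disk conformally onto $D=\bbC\backslash((-\infty,-1]\cup[1,\infty))$, is odd and real, and satisfies $|\beta|\leq|\Phi(\beta)|$.

\begin{lemma}\label{l5.1}
Let $s(\zeta)=\sum_{k\in Z}c_k(\zeta-k)^{-1}$, where $Z\subset\bbR$ is discrete and the $c_k$ are real and absolutely summable. If $\sum_k|c_k|/d_k<1/4$, then $s(\bbC_+)\subset D$.
\end{lemma}
\begin{proof}
Suppose $\zeta\in\bbC_+$ and $s(\zeta)$ is real. Then $\sum_kc_k|\zeta-k|^{-2}=0$. Let $k_0\in Z$ be nearest to $\zeta$. Since $|k_0-k|\leq2|\zeta-k|$,
\[
|s(\zeta)|=\bigg|\sum_{k\neq k_0}\frac{c_k(k_0-k)}{|\zeta-k|^2}\bigg|\leq4\sum_{k\neq k_0}\frac{|c_k|}{|k_0-k|}<1.\qedhere
\]
\end{proof}

\begin{lemma}\label{l5.2}
Let $r$ be holomorphic and bounded by $1$ in $\bbC_+$, real on the imaginary axis, and such that $\zeta r(\zeta)$ is bounded for $y\geq1$. Then $r=r_+(0)$ for some real $\phi\in L^2_{\loc}([0,\infty))$.
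\end{lemma}
\begin{proof}
By the Paley--Wiener theorem, $r(\zeta)=\int_0^\infty B(t)e^{2i\zeta t}dt$ for $y>1$, with $B\in L^2_{\loc}([0,\infty))$. Let $(V_\xi g)(x)=\int_0^xB(x-t)g(t)dt$ in $L^2((0,\xi))$. We use the following result of Sakhnovich \cite[Theorems 1.6, 2.1]{Sa16}. If $r$ is contractive and of this form, and $\|V_\xi\|<1$ for all $\xi>0$, then there is a unique complex $\phi\in L^2_{\loc}([0,\infty))$ for which the solution of
\[
w_1'=i\zeta w_1-\phi w_2,\quad w_2'=-i\zeta w_2-\overline\phi w_1,\quad w_1(0)=1,\quad w_2(0)=r(\zeta),
\]
is square integrable on $(0,\infty)$ for all $\zeta\in\bbC_+$.

Each $V_\xi$ is compact. It is a contraction, being a compression of multiplication by $r$ in the Hardy space. If $\|V_\xi\|=1$, the norm is attained at some $g$. The translates $g(\,\cdot-t)$, $0<t<1$, then span an infinite-dimensional subspace of $\ker(I-V_{\xi+1}^*V_{\xi+1})$, which is impossible. So the quoted result applies. Finally, $\overline\phi$ corresponds to $\overline{r(-\overline\zeta)}=r(\zeta)$, so $\phi$ is real by uniqueness.
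\end{proof}

By translation and \eqref{2.13}, one can prescribe $r_+(x)$ or $r_-(x)$ in the same way at any point $x$.

\begin{theorem}\label{t5.3}
Let $m\in\bbN$ and let $\Sigma\subseteq[0,\infty)$ be closed.\\
$(i)$ If $\Sigma$ is not thin, then some $\phi$ satisfying Hypothesis \ref{h2.1} has a nonempty open interval of ambiguous points.\\
$(ii)$ If $\Sigma$ contains a positive number, then for each nonempty open interval $I$, some $\phi$ satisfying Hypothesis \ref{h2.1} has at least $2m$ ambiguous points in $I$.
\end{theorem}
\begin{proof}
$(i)$ It suffices to treat $m=1$ and then pass to $\phi I_m$. Take $s$ from Lemma \ref{l3.2}, multiplied by a small positive constant so that Lemma \ref{l5.1} applies. Put $r=\Phi^{-1}\circ s$. Since $|r|\leq|s|$ and $s$ is even and real, both $r$ and $-r$ satisfy the assumptions of Lemma \ref{l5.2}. Choose $\phi$ with $r_\pm(0)=\pm r$. By \eqref{5.1}, $2\bM_{0,1}(\,\cdot\,,0)=s$, which is nonzero and holomorphic in $z$ off $\Sigma$.

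Thus the reflection $\widetilde\phi$ about $0$ differs from $\phi$, and $\bM(\,\cdot\,,0)-\widetilde\bM(\,\cdot\,,0)$ is holomorphic off $\Sigma$. Moreover, $\deg r<0$. Comparison with the zero coefficient in Theorem \ref{t2.3} shows that $\phi=\widetilde\phi=0$ on some interval $(-b,b)$. For $|x_0|<b$, \eqref{2.5} gives
\[
\bM(\,\cdot\,,x_0)-\widetilde\bM(\,\cdot\,,x_0)=Y(x_0,0)\big[\bM(\,\cdot\,,0)-\widetilde\bM(\,\cdot\,,0)\big]Y(x_0,0)^\#.
\]
This is again holomorphic off $\Sigma$, so each such $x_0$ is ambiguous.

$(ii)$ First let $m=1$. Take $k_0>0$ with $k_0^2\in\Sigma$, and any $\ell\in(0,\pi/k_0)$. Put $s(\zeta)=\delta/(\zeta^2-k_0^2)$ with $\delta>0$. The poles of $s(\zeta)/\sin(\ell\zeta)$ are real, simple, and uniformly separated, and its residues are absolutely summable. For small $\delta$, \eqref{A.1} and Lemma \ref{l5.1} allow us to define
\[
\beta(\zeta)=\Phi^{-1}\big(s(\zeta)/\sin(\ell\zeta)\big),\quad r(\zeta)=ie^{-i\ell\zeta}\beta(\zeta),\quad\zeta\in\bbC_+.
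\]
One has $|r|\leq e^{\ell y}$ in $\bbC_+$, and $r=O(|\zeta|^{-2})$ for $y\geq1$. Hence $|r|\leq1$ by the Phragm\'en--Lindel\"of principle. On the imaginary axis $\beta$ is purely imaginary, so $r$ is real.

By Lemma \ref{l5.2}, there is a real $\phi$ which vanishes on $(0,\ell)$ and satisfies $r_-(0)=r_+(\ell)=r$. Then $r_+(0)=r_-(\ell)=e^{2i\ell\zeta}r$, and \eqref{5.1} yields
\[
2\bM_{0,1}(\,\cdot\,,\ell)=-2\bM_{0,1}(\,\cdot\,,0)=\frac{r(1-e^{2i\ell\zeta})}{1-e^{2i\ell\zeta}r^2}=\frac{2\beta\sin(\ell\zeta)}{1+\beta^2}=\frac{\delta}{z-k_0^2}.
\]
By \eqref{5.2}, both $0$ and $\ell$ are ambiguous.

For general $m$, take $\ell$ small and form the diagonal matrix of $m$ translates of this coefficient, chosen so that the resulting $2m$ points are distinct and lie in $I$. At each of these points, reflect the corresponding diagonal entry and keep the others.
\end{proof}

\begin{remark}
By Theorems \ref{t4.6} and \ref{t5.3}, a closed set $\Sigma$ is thin if and only if every coefficient has only finitely many ambiguous points. Since ambiguous points belong to every $\cE_a$, the number $2m$ is optimal in Theorem \ref{t4.5} as well. We do not claim that the length $a/(9m^2)$ is optimal, and the proofs provide no reconstruction procedure.
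\end{remark}

\appendix
\section{Some Facts on Entire Functions of Exponential Type}\label{sA}

An entire function $E$ of exponential type belongs to the \emph{Cartwright class} if $\int_\bbR(1+k^2)^{-1}\log^+|E(k)|\,dk<\infty$. By Krein's theorem \cite[Lecture 16]{Le96}, these are precisely the entire functions of bounded type in both half-planes, and the exponential type is the larger of the two mean types.

\begin{theorem}[{de Branges \cite[Theorem 66]{dB68}; see \cite[Sect.\ 2]{BS11}}]\label{tA.1}
Let $w:\bbR\to[1,\infty]$ be lower semicontinuous and let $c>0$. Suppose that the Fourier transform of some nonzero complex measure $\nu$ with $\int w\,d|\nu|<\infty$ vanishes on $(-c,c)$. Then there is a real entire function $S$ of Cartwright class and exponential type $c$, all of whose zeros are real and simple, such that $\sum_{S(k)=0}w(k)/|S'(k)|<\infty$.
\end{theorem}

Let $S$ be any real function of Cartwright class with only real, simple zeros and type $c>0$. Let $q$ be entire, of exponential type less than $c$, and bounded on $\bbR$. If $\sum_{S(k)=0}|q(k)/S'(k)|<\infty$, then
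\begin{equation}\label{A.1}
\frac{q(\zeta)}{S(\zeta)}=\sum_{S(k)=0}\frac{q(k)}{S'(k)(\zeta-k)}.
\end{equation}
Indeed, the difference of the two sides is entire, is of bounded type in both half-planes, and tends to zero along the imaginary axis. By Krein's theorem it has exponential type zero, and hence it vanishes.

\begin{theorem}[Beurling and Malliavin \cite{BM62}]\label{tA.2}
Let $E$ belong to the Cartwright class and let $\eta>0$. Then there is a nonzero even $\psi\in\cS_\eta$, nonnegative on $\bbR$, such that $|\psi|\leq1$ and $|\psi E|\leq1$ in the strip $|y|\leq2$.
\end{theorem}

The usual formulation provides a nonzero $\psi_0$ of arbitrarily small type with $\psi_0$ and $\psi_0E$ bounded on $\bbR$, and hence on horizontal strips. To obtain the form above, multiply $\psi_0$ by a Schwartz function of small type, put $\psi_1(\zeta)=\psi_0(\zeta)\overline{\psi_0(\overline\zeta)}$, and let $\psi$ be a small positive multiple of $\psi_1(\zeta)\psi_1(-\zeta)$.

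Finally, if $u$ and $\psi\neq0$ are entire, with $|\psi|\leq1$ and $|\psi u|\leq1$ for $|y|\leq2$, then
\begin{equation}\label{A.2}
|u|_k\,|\psi|_k^9\leq1,\quad k\in\bbR.
\end{equation}
To see this, let $h\geq0$ be the Poisson integral of $-\log|\psi|$ in the disk $|\zeta-k|<2$. Then $\log|u|\leq h\leq-\log|\psi|$ in this disk. By Harnack's inequality, $\max h\leq9\min h$ on $|\zeta-k|\leq1$.

\end{document}
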